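\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{TEO}{Theorem}[section]
\newtheorem{PROP}[TEO]{Proposition}
\newtheorem{LEM}[TEO]{Lemma}
\newtheorem{COR}[TEO]{Corollary}
\theoremstyle{definition}
\newtheorem{DEF}[TEO]{Definition}
\newtheorem{REM}[TEO]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\hP}{\hat\Pi}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newenvironment{pf}[1][Proof]{\par\noindent{\bf #1.} }{\hfill Q.E.D.\par\medskip}

\begin{document}

\title[Moduli of real hyperelliptic surfaces]{Real Hyperelliptic Surfaces: a Short Proof of the Irreducibility of their Moduli Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Catanese and Frediani that the real hyperelliptic surfaces of a fixed topological type have an irreducible and connected moduli space, and that their differentiable type is determined by the orbifold fundamental group sequence. The proof consists of an averaging argument, one explicit orientation reversing symmetry, and one $2\times 2$ matrix. It uses no classification of group actions.

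The same description leads to a short enumeration of the topological types. There are 81 of them, rather than 78: three types with Bagnera--de Franchis group $\Z/6$ have to be added to the known list.
\end{abstract}

\maketitle

\section*{Introduction}

This note has two aims. The first is to prove the main theorem of Catanese and Frediani \cite{CF} on real hyperelliptic surfaces without going through their classification. The second is to count the topological types again.

We begin with the terminology. By a \emph{real surface} we mean a compact connected complex surface $S$ together with an antiholomorphic involution $\sigma$. Its \emph{real part} $S(\R)$ is the fixed locus of $\sigma$. Two real surfaces have the same \emph{topological} (\emph{differentiable}) \emph{type} if some homeomorphism (diffeomorphism) between them intertwines the involutions. No condition is imposed on orientations.

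The lifts of $\mathrm{id}_S$ and of $\sigma$ to the universal cover form the \emph{orbifold fundamental group} $\hP$. Writing $\Pi=\pi_1(S)$, we have the exact sequence
$$1\to\Pi\to\hP\to\Z/2\to1 .$$

\begin{TEO}[\cite{CF}]\label{rigid}
Two real hyperelliptic surfaces with isomorphic orbifold fundamental group exact sequences have the same differentiable type.
\end{TEO}

The main result is the following.

\begin{TEO}[\cite{CF}]\label{main}
Let $(S,\sigma)$ be a real hyperelliptic surface. The moduli space of all real surfaces having the topological type of $(S,\sigma)$ is irreducible and connected.
\end{TEO}

The number of topological types is given as 78 in \cite{CF} and in the survey \cite{Ca}. This number has to be corrected.

\begin{TEO}\label{count}
There are exactly $81$ topological types of real hyperelliptic surfaces.
\end{TEO}

The three additional types are written down in Remark \ref{missing}. They do not change the list of real parts. We write $T$ for a torus and $K$ for a Klein bottle.

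\begin{COR}[\cite{CF}]\label{realpart}
The real parts of real hyperelliptic surfaces are exactly
$$\emptyset,\quad T,\ 2T,\ 3T,\ 4T,\quad K,\ 2K,\ 3K,\ 4K,\quad T\sqcup K,\quad T\sqcup 2K .$$
\end{COR}

The model for Theorem \ref{main} is the case of curves of genus one, as explained in \cite{CF}. The complex structures on $\R^2=\C$ which anticommute with complex conjugation are
\begin{equation}\label{J}
J(t)=\begin{pmatrix}0&-t\\ 1/t&0\end{pmatrix},\qquad t\in\R\setminus\{0\}.
\end{equation}
The real structure itself identifies $J(t)$ with $J(-t)$, so a half line of parameters suffices.

A hyperelliptic surface is covered by a product of two such curves. There are then two parameters and four choices of signs, while $\sigma$ only changes both signs at once. What is needed is a symmetry of $(S,\sigma)$ which changes just one sign. We show that in suitable coordinates on the universal cover
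$$\kappa(z,w)=(-\bar z,-w)$$
is always such a symmetry. The reason is that a half turn of the plane inverts every glide reflection whose axis passes through its centre.

Let us compare this with earlier work. The proof in \cite{CF} lifts $\sigma$ to the product of curves by inspecting the Bagnera--de Franchis list. It then reconstructs the affine action of $\hP$ by hand, and finds the compatible complex structures for each integral normal form of the linear parts. We keep from \cite{CF} the plan of fixing the affine action and varying the complex structure, but Theorems \ref{rigid} and \ref{main} need neither the list nor the normal forms. The argument of \cite[\S3]{CF} invokes only the simultaneous change of signs, so $\kappa$ also supplies a step which is not spelled out there.

Theorem \ref{rigid} is an instance of Bieberbach's rigidity theorem \cite{Bi}, whose classical proof by averaging we include. This theorem was applied to complex hyperelliptic manifolds by Catanese and Corvaja \cite{CC}, who describe the components of their Teichm\"uller spaces, and by Demleitner and Gleissner \cite{DG}. Degtyarev, Itenberg and Kharlamov \cite[Appendix A]{DIK} obtain deformation results for hyperelliptic surfaces from a general study of finite groups acting on two dimensional tori by holomorphic and antiholomorphic maps. We do not use that theory. Our enumeration follows the familiar method of classifying crystallographic groups by means of a fibration, cf.\ \cite{CDHT}, \cite{RT}.

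The note is arranged as follows. Section 1 shows that $\hP$ acts by affine maps, and Section 2 proves Theorem \ref{rigid}. Section 3 constructs $\kappa$, and Section 4 completes the proof of Theorem \ref{main}. Sections 5 and 6, which that proof does not use, treat the enumeration and the real parts.

\section{Hyperelliptic surfaces and their real structures}

\begin{DEF}
A \emph{hyperelliptic surface} is a quotient $S=(E\times F)/G$ of a product of elliptic curves, where $G$ is a finite group of translations of $E$ which acts faithfully on $F$ with $F/G\cong\mathbb P^1$.
\end{DEF}

Write $F=\C/\Gamma$ and $E/G=\C/\Lambda$. Then $S=\C^2/\Pi$, where $\Pi$ consists of maps
$$(z,w)\mapsto(z+\lambda,\ \xi w+c).$$
Here $\lambda$ ranges over $\Lambda$, and $\xi$ over the $m$-th roots of unity for some $m\ge2$. The elements with $\lambda=0$ are the translations of $w$ by $\Gamma$, and we denote this subgroup by $\Gamma$ too. If $M\ne1$ is the linear part of an element of $\Pi$, then
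\begin{equation}\label{planes}
\text{the $z$-plane is the kernel, and the $w$-plane the image, of } M-1 .
\end{equation}

Call a group of affine transformations of $\R^4$ \emph{crystallographic} if its translations form a full lattice and have finite index. In such a group \emph{the translations are exactly the elements with finitely many conjugates}. Indeed, a translation has a centralizer of finite index. On the other hand, conjugating an element with linear part $M\neq 1$ by the translation $v$ composes it with the translation $(1-M)v$, which takes infinitely many values.

In particular the translation lattice $L$ of the crystallographic group $\Pi$ is a characteristic subgroup. From now on $\sigma$ is an antiholomorphic involution of $S$.

\begin{LEM}\label{affine}
The group $\hP$ is crystallographic. After rotating the coordinates $z$ and $w$, the linear parts of the lifts of $\sigma$ are the maps $(\bar z,\xi\bar w)$ with $\xi^m=1$.
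\end{LEM}

\begin{pf}
A lift $s$ of $\sigma$ normalizes $\Pi$, hence $L$. So it descends to an antiholomorphic automorphism of the torus $\C^2/L$, and is therefore affine. By \eqref{planes} its linear part preserves both planes, and so has the form $(\epsilon\bar z,\epsilon'\bar w)$. Since $s^2\in\Pi$, we have $|\epsilon|=|\epsilon'|=1$. Rotating the coordinates makes $\epsilon=\epsilon'=1$.
\end{pf}

The next lemma is standard, cf.\ \cite[\S3]{CC}. We need it only because the other surfaces in Theorem \ref{main} are not assumed to be hyperelliptic.

\begin{LEM}\label{other}
If a real surface $(S',\sigma')$ has the topological type of $(S,\sigma)$, then its universal cover is $\C^2$, and its orbifold fundamental group $\hP'$ is crystallographic.
\end{LEM}

\begin{pf}
The covering $Y\to S'$ corresponding to $L$ is homeomorphic to $(S^1)^4$. A compact complex surface with even first Betti number is K\"ahler \cite[IV.3.1]{BHPV}. So the Albanese map of $Y$ induces an isomorphism of fundamental groups, and is a homotopy equivalence. It has degree one, and it contracts no curve, because curves on a K\"ahler surface have nonzero homology class. Hence it is an isomorphism, and $Y$ is a complex torus.

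Since $L$ is normal in $\hP$, the elements of $\hP'$ descend to holomorphic or antiholomorphic automorphisms of $Y$. They are therefore affine, and the lattice of $Y$ has finite index in $\hP'$.
\end{pf}

\section{The orbifold fundamental group and the differentiable type}

\begin{LEM}[Bieberbach]\label{bieb}
Every isomorphism $\theta:\Delta\to\Delta'$ of crystallographic groups is conjugation by an affine transformation.
\end{LEM}

\begin{pf}
By the characterization of translations, $\theta$ maps one translation lattice onto the other. Extend this map to a linear automorphism $N$ of $\R^4$. An element acts on translations by conjugation through its linear part, so $N$ intertwines the linear parts of $\gamma$ and $\theta(\gamma)$. Therefore $f\mapsto\theta(\gamma)f\gamma^{-1}$ is an affine action of $\Delta$ on the space of affine maps with linear part $N$. Translations act trivially, so the orbits are finite. The barycentre $f$ of an orbit is a fixed point, that is, $\theta(\gamma)=f\gamma f^{-1}$ for all $\gamma$.
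\end{pf}

\begin{pf}[Proof of Theorem \ref{rigid}]
By Lemmas \ref{affine} and \ref{bieb}, an isomorphism $\hP\to\hP'$ carrying $\Pi$ onto $\Pi'$ is conjugation by an affine map. This map descends to a diffeomorphism $\C^2/\Pi\to\C^2/\Pi'$ which intertwines the involutions.
\end{pf}

\section{An orientation reversing symmetry}

The group $P=\hP/\Gamma$ acts on $\C\times F$ factor by factor. Its action on the first factor is faithful, with translation subgroup $\Pi/\Gamma=\Lambda$. We choose generators for it.

By Lemma \ref{affine} we have $\bar\Lambda=\Lambda$. So, after multiplying $z$ by a real number, $\Lambda\cap\R=\Z$ and $\im\Lambda=h\Z$ with $h>0$. After translating $z$, the group $P$ contains elements $\bar z+r$ and $\bar z+r'+ih$ with $r,r'$ real. Their squares are $z+2r$ and $z+2r'$, so $2r$ and $2r'$ are integers. Hence $P$ contains elements $g,a,b$ which act on $\C$ by
\begin{equation}\label{gens}
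g(z)=z+1,\qquad a(z)=\bar z+\frac\alpha2,\qquad b(z)=\bar z+\frac\beta2+ih,
\end{equation}
with $\alpha,\beta\in\{0,1\}$. They generate $P$, since $g$ and $ba^{-1}$ generate $\Lambda$. They satisfy
\begin{equation}\label{rels}
ga=ag,\qquad gb=bg,\qquad a^2=g^\alpha,\qquad b^2=g^\beta .
\end{equation}

These relations hold in $P$, and hence on $F$. The linear parts $A,B$ of $a,b$ on $F$ are reflections. The linear part of $g$ on $F$ is a rotation commuting with $A$, so it is $\pm1$.

\begin{LEM}\label{mirror}
For a suitable origin of the $w$-plane, the map $\kappa(z,w)=(-\bar z,-w)$ normalizes $\hP$ and $\Pi$.
\end{LEM}

\begin{pf}
We show that $\kappa$, acting on $\C\times F$, conjugates each of $g,a,b$ to its inverse. On the first factor this is immediate from \eqref{gens}. On $F$ there are two cases.

Suppose that $g$ is a translation of $F$. Then $A\ne B$, because $m\geq2$. So $a$ and $b$ lift to reflections or glide reflections of the $w$-plane whose axes are not parallel. Put the origin where the axes meet. Then $w\mapsto-w$ inverts these two lifts, and it inverts every translation.

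Suppose that $g$ has linear part $-1$, and choose the origin so that $g(w)=-w$. Since $a^2$ and $b^2$ are translations of $F$, \eqref{rels} gives $\alpha=\beta=0$. So $g,a,b$ act on $F$ as involutions commuting with $w\mapsto-w$, which is what we need.

Thus $\kappa$ normalizes $P$ and its holomorphic subgroup $\Lambda$. It therefore normalizes their groups of lifts $\hP$ and $\Pi$.
\end{pf}

\section{Irreducibility of the moduli space}

As in \cite[\S3]{CF}, the moduli space $\mathcal M$ is the set of isomorphism classes of real surfaces of the given topological type. Its charts are the real parts of the Kuranishi spaces, modulo the automorphisms commuting with the real structure.

\medskip
\begin{pf}[Proof of Theorem \ref{main}]
Let $(S',\sigma')$ have the topological type of $(S,\sigma)$. By Lemmas \ref{other} and \ref{bieb}, an affine map identifies $(\hP',\Pi')$ with $(\hP,\Pi)$. So $(S',\sigma')$ is isomorphic to $(\R^4/\Pi,\sigma)$ equipped with a constant complex structure $J$. This $J$ commutes with the linear parts $(z,\xi w)$ and anticommutes with $(\bar z,\bar w)$.

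By \eqref{planes}, $J$ preserves both planes. On each of them it anticommutes with complex conjugation, so in the notation \eqref{J}
$$J=J(t_1)\oplus J(t_2).$$
If $m>2$, then $J(t_2)$ commutes with a nonreal $\xi$, hence with $J(1)$, which means $t_2=\pm1$. Conversely, every such $t=(t_1,t_2)$ defines a real hyperelliptic surface $(S_t,\sigma)$ of the given type.

The maps $\sigma$ and $\kappa$ give diffeomorphisms of $\R^4/\Pi$ which commute with $\sigma$. They carry the structure $(t_1,t_2)$ to $(-t_1,-t_2)$ and to $(-t_1,t_2)$ respectively. So we may take $t_1,t_2>0$. In other words, $t\mapsto(S_t,\sigma)$ is a surjection onto $\mathcal M$ from
$$U=\R_{>0}\times\R_{>0}\quad(m=2),\qquad\qquad U=\R_{>0}\times\{1\}\quad(m>2).$$

This surjection is real analytic in the charts of $\mathcal M$. Indeed, $x+ity$ is a holomorphic coordinate for $J(t)$, and it makes sense for complex $t$ with $\re t>0$. So our family is the part over the real points of a holomorphic family, on which $\sigma$ acts antiholomorphically over $t\mapsto\bar t$.

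The manifold $U$ is connected, and so it is not a union of two proper closed analytic subsets. The same two properties follow for its image $\mathcal M$.
\end{pf}

\section{Enumeration of the topological types}

\begin{DEF}
A \emph{triple} consists of affine automorphisms $g,a,b$ of a real $2$-torus $F$, with labels $\alpha,\beta\in\{0,1\}$ attached to $a,b$, such that:
\begin{itemize}
\item the relations \eqref{rels} hold;
\item $g$ and $ab$ are not both translations;
\item for some constant complex structure, $g$ is holomorphic and $a,b$ are antiholomorphic.
\end{itemize}
Two triples are \emph{equivalent} if, possibly after exchanging $(a,\alpha)$ with $(b,\beta)$, they have the same labels and are conjugate by an affine isomorphism.
\end{DEF}

\begin{PROP}\label{triples}
The topological types of real hyperelliptic surfaces correspond bijectively to the equivalence classes of triples.
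\end{PROP}

\begin{pf}
Stretching the imaginary axis does not affect the topological type, so we take $h=1$. The relations \eqref{rels} are a presentation of the plane group $P$ generated by \eqref{gens}. Indeed, modulo the central element $g$ they present $\Z/2*\Z/2$, which acts faithfully on $\im z$. So a triple defines an action of $P$ on $\C\times F$.

The lattice $\Lambda\subset P$ acts on $F$ through an abelian group $G$ containing an element with linear part $\xi\ne1$. The translations in $G$ lie in the finite kernel of $\xi-1$, so $G$ is finite. Hence $(\C\times F)/\Lambda$ is hyperelliptic, with $E=\C/\ker(\Lambda\to G)$, and $a$ induces a real structure on it. By Section 3 every type arises in this way. Equivalent triples give the same type, the exchange being realized by $z\mapsto\bar z+i/2$.

Conversely, suppose that two triples give the same type. Lemma \ref{bieb} gives an affine map $f$ conjugating $(\hP,\Pi)$ to $(\hP',\Pi')$, and $f=f_1\times f_2$ by \eqref{planes}. The axes of the antiholomorphic elements of $P$, and of $P'$, are the lines $\im z\in\frac12\Z$. So $f_1$ permutes the strips between consecutive axes, and $P'$ permutes these strips transitively. After composing $f$ with an element of $\hP'$, and exchanging $a',b'$ if necessary, we may assume that $f_1$ preserves the lines $\im z=0$ and $\im z=\frac12$.

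The linear part of $f_1$ commutes with complex conjugation and preserves the group $\Z$ of real translations. So after composing with $\kappa$ if necessary, $f_1$ is a real translation. It then commutes with the maps \eqref{gens}. Hence the labels agree, and $f_2$ conjugates one triple to the other.
\end{pf}

\subsection*{The linear parts}
In a suitable basis, a reflection of a rank two lattice is either $\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$ or $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. We call it \emph{rectangular} or \emph{rhombic} accordingly, and coordinates on $F$ refer to such a basis.

Let $n$ be the order of $AB$, and let $\rho=e^{2\pi i/3}$. Up to conjugation and exchange there are eight pairs $(A,B)$:
\begin{itemize}
\item $n=1$: $B=A$, rectangular or rhombic;
\item $n=2$: $B=-A$, both rectangular or both rhombic;
\item $n=3$: $(\bar w,\rho\bar w)$ and $(-\bar w,-\rho\bar w)$ on $\Z[\rho]$, all rhombic;
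\item $n=4$: $(\bar w,i\bar w)$ on $\Z[i]$, with $A$ rectangular and $B$ rhombic;
\item $n=6$: $(\bar w,-\rho\bar w)$ on $\Z[\rho]$, both rhombic.
\end{itemize}
Indeed, for $n>2$ the lattice is $\Z[i]$ or $\Z[\rho]$, and $(A,B)=(\epsilon\bar w,\epsilon'\bar w)$ with units $\epsilon,\epsilon'$. A conjugating map must be complex linear or antilinear. Its effect is to multiply both units by the same square of a unit, and possibly to conjugate both. This gives the list.

We also see that $(A,B)$ is conjugate to $(B,A)$ exactly when $n\le3$. The centralizer of the pair in $GL(\Gamma)$ is $\{\pm1,\pm A\}$ for $n\le2$, and $\{\pm1\}$ otherwise.

It remains to count the translation parts. Write $a(w)=Aw+u$ and $b(w)=Bw+v$.

\subsection*{Case I: $g(w)=w+e$}
Here $n\ge2$, and \eqref{rels} reads
$$Ae=Be=e,\qquad(1+A)u=\alpha e,\qquad(1+B)v=\beta e .$$
Moving the origin by $s$ adds $((A-1)s,(B-1)s)$ to $(u,v)$. Since $A$ and $B$ have different axes, this is an arbitrary element of $(A-1)F\times(B-1)F$. So up to translation, a triple with given $(A,B,e)$ is a pair of independent choices $(\alpha,u\bmod(A-1)F)$ and $(\beta,v\bmod(B-1)F)$. We call these its two \emph{ends}.

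If $A$ is rhombic, then $1+A$ maps $F/(A-1)F$ isomorphically onto the fixed locus of $A$. So there are two ends over $A$, one for each $\alpha$.

If $A$ is rectangular, we may take $u=(u_1,0)$, and the equation is $(2u_1,0)=\alpha e$. For $\alpha=0$ the solutions are $u_1=0,\frac12$. For $\alpha=1$ they are $u_1=0,\frac12$ if $e=0$, and $u_1=\pm\frac14$ if $e=(\frac12,0)$. For other $e$ there are none.

The centralizer acts on $e$ by a sign. The stabilizer of $e$ fixes all ends, except that it interchanges $u_1=\pm\frac14$. These values occur only for $n=2$, and on one side only, so we count them as one end.

If $(A,B,e)$ is conjugate to $(B,A,e)$, the conjugation identifies the two sets of ends, and we count unordered pairs with repetition. These rows are marked $*$ in the table. In the other rows we count ordered pairs. The table lists all $e$ fixed by $A$ and $B$, except that $e=(0,\frac12)$ is omitted because exchange takes it to the second row.

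$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{|c|c|c|l|c|}
\hline
n&(A,B)&e&\text{ends}&\text{types}\\ \hline\hline
2&\text{rectangular}&0&4,\ 4\ *&10\\
 &&(\frac12,0)&3,\ 2&6\\
 &&(\frac12,\frac12)&2,\ 2\ *&3\\ \hline
2&\text{rhombic}&0&2,\ 2\ *&3\\
 &&(\frac12,\frac12)&2,\ 2\ *&3\\ \hline
3&(\bar w,\rho\bar w)&0&2,\ 2\ *&3\\ \hline
3&(-\bar w,-\rho\bar w)&0&2,\ 2\ *&3\\
 &&\pm(1-\rho)/3&2,\ 2\ *&3\\ \hline
4&(\bar w,i\bar w)&0&4,\ 2&8\\
 &&(1+i)/2&2,\ 2&4\\ \hline
6&(\bar w,-\rho\bar w)&0&2,\ 2&4\\ \hline
\end{array}
$$
Case I gives $50$ types.

\subsection*{Case II: $g(w)=-w$}
Now \eqref{rels} says that $\alpha=\beta=0$, that $u$ and $v$ lie in the $2$-torsion subgroup $F_2$, and that $Au=u$ and $Bv=v$. The origin may be moved only by $s\in F_2$. The centralizer of $(A,B)$ fixes $u$ and $v$.

If $A$ is rectangular, it acts trivially on $F_2$. Then $u$ takes four values and does not depend on the origin. If $A$ is rhombic, $u$ ranges over the group $(A-1)F_2$ of order two. We obtain the following.
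\begin{itemize}
\item For $n=1,2$ and $A$ rectangular, we count unordered pairs from a set of four values. This gives $10+10$ types.
\item For $n=1,2$ and $A$ rhombic, $A$ and $B$ agree on $F_2$, and the only invariant is $u+v$. This gives $2+2$ types.
\item For $n=4$ we can make $v=0$, while $u$ is arbitrary. This gives $4$ types.
\item For $n=3,6$, no nonzero point of $F_2$ is fixed by $AB$. So $s\mapsto((A-1)s,(B-1)s)$ is injective on $F_2$, and reaches all four pairs $(u,v)$. Each of the three pairs $(A,B)$ gives one type.
\end{itemize}
Case II gives $31$ types.

\medskip
\begin{pf}[Proof of Theorem \ref{count}]
The linear part of $g$ is $\pm1$, so by Proposition \ref{triples} there are $50+31=81$ types.
\end{pf}

\section{The real part and the three additional types}

\begin{pf}[Proof of Corollary \ref{realpart}]
Take $h=1$. The involution changes the sign of the function $\im z:S\to\R/\Z$, so $S(\R)$ lies over $0$ and $\frac12$. The fibre over $0$ is $(\R\times F)/\langle g\rangle$, and $\sigma$ acts on it by $a$. It contains no real points if $\alpha=1$. If $\alpha=0$, its real points form the mapping torus of $g$ acting on the fixed locus of $a$ in $F$. The fibre over $\frac12$ is described in the same way by $b$.

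Let $\alpha=0$. If $A$ is rhombic, $a$ fixes one circle, which gives $T$ in Case I and $K$ in Case II. If $A$ is rectangular and $u=(u_1,u_2)$, then $a$ has no fixed points for $u_1=\frac12$. For $u_1=0$ it fixes the two circles $2w_2=u_2$. They give $T$ if $g$ interchanges them. Otherwise they give $2T$ in Case I and $2K$ in Case II.

So in Case I the real part consists of at most four tori. The rows with $e=0$ and $n=2,4$ realize each number from $0$ to $4$. In Case II a rectangular side contributes $\emptyset$, $T$ or $2K$, and a rhombic side contributes $K$. All combinations of two such contributions occur for $n=1$ or $n=4$. Together these are the eleven cases stated.
\end{pf}

\begin{REM}\label{missing}
The group $G$ is generated by $g$ and $ab$ acting on $F$. Sorting the types by $G$, and counting the rows of the tables in \cite[\S8]{CF}, we find:
$$
\begin{array}{|l|c|c|c|c|c|c|c|}
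\hline
G&\Z/2&(\Z/2)^2&\Z/4&\Z/4\times\Z/2&\Z/3&(\Z/3)^2&\Z/6\\ \hline\hline
\text{Case I}&13&12&8&4&6&3&4\\
\text{Case II}&9&15&2&2&0&0&3\\ \hline
\text{total}&22&27&10&6&6&3&7\\ \hline
\text{in \cite{CF}}&22&27&10&6&6&3&4\\ \hline
\end{array}
$$
The counts differ only for $\Z/6$. To describe the three additional types, let $E=\C/(\Z+\Z\tau)$ with $\tau$ purely imaginary, let $F=\C/\Z[\rho]$, and let $G$ be generated by $(z+\eta,-\rho w)$:
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{|c|c|c|l|}
\hline
\eta&\sigma&S(\R)&\text{place in Section 5}\\ \hline\hline
\frac12+\frac\tau6&(\bar z+\frac12,\ \bar w)&T&\text{Case I},\ n=6,\ (\alpha,\beta)=(1,0)\\
\frac12+\frac\tau3&(\bar z,\ \bar w)&2K&\text{Case II},\ n=3\\
\frac12+\frac\tau3&(\bar z,\ -\bar w)&2K&\text{Case II},\ n=3\\ \hline
\end{array}
$$

One can check directly that these are absent from the table for $\Z/6$ in \cite{CF}. In its only entry with real part $2K$, the action of $\sigma$ on the centre $\pi_1(E)$ of $\Pi$ is rhombic, while here it is rectangular.

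Next, consider the lifts of $\sigma$ to $E\times F$ which have fixed points, and their action on the three points of $F$ fixed by $\rho$. This action is trivial in our first and third rows. It is nontrivial in our second row, and also in the only entry of that table with real part $T$.
\end{REM}

\end{document}
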